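\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,geometry,hyperref}
\usepackage[noabbrev,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fl}{Fl}

\title{Relative positions of three or more flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two complete flags in $\R^d$ have $d!$ possible relative positions. We prove that three flags have asymptotically $C\varphi^{d(d+9)/2}$, where $\varphi$ is the golden ratio and $C$ is explicit, and that any fixed number $m\ge4$ of flags have $d^{\Theta(d^2)}$. We show that the relative position of four flags can encode an arbitrary system of polynomial equations, which gives a negative answer to the problem of characterizing the positions that occur. We also prove that finding a smallest simultaneous generating set for three flags is NP-hard.
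\end{abstract}

\maketitle

\section{Introduction}

The \emph{grid}, or \emph{relative position}, of complete flags $U_1^\bullet,\dots,U_m^\bullet$ in $\R^d$ is the function
\[
\delta(x_1,\dots,x_m):=\dim\big(U_1^{x_1}\cap\dots\cap U_m^{x_m}\big),\qquad 0\le x_1,\dots,x_m\le d.
\]
For $m=2$, the Bruhat decomposition identifies the grids with the permutations of $d$ letters. Glaudo, Kravitz, and Lowen \cite{GKL} recently studied the smallest size $\mu(U_1^\bullet,\dots,U_m^\bullet)$ of a set of vectors that contains a basis adapted to each flag, and they showed that its maximum over triples is $\lfloor 5d/3\rfloor$. This quantity depends only on the grid, and they raise the problem of characterizing the grids that occur \cite[Section 6.1]{GKL}. In this paper we count the grids and determine when such a characterization is possible.

The question goes back to Eriksson and Linusson \cite{EL,EL2}, whose \emph{permutation arrays} give a necessary condition for a function to be a grid. The condition is sufficient for $m=3$ by work of Shapiro, Shapiro, and Vainshtein \cite{SSV}, and insufficient for $m\ge4$ by examples of Billey and Vakil \cite{BV}. The enumeration problem was discussed in \cite{EL} but left open. Let $\nu(m,d)$ be the number of grids of $m$-tuples of flags in $\R^d$, and put
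\[
\varphi:=\frac{1+\sqrt5}2,\qquad C:=\prod_{i\ge1}\frac{(1-\varphi^{-i})^2}{1+\varphi^{-i}}.
\]

\begin{theorem}\label{thm:count}
For fixed $m$ and $d\to\infty$, we have
\[
\nu(m,d)=\begin{cases}
d!&\quad\text{if $m=2$};\\
(C+o(1))\,\varphi^{d(d+9)/2}&\quad\text{if $m=3$};\\
d^{\Theta(d^2)}&\quad\text{if $m\ge4$}.
\end{cases}
\]
\end{theorem}

The first case is classical. The second also determines the asymptotic number of three-dimensional permutation arrays. The third implies that almost no permutation array with $m\ge4$ is a grid (see \cref{sec:arrays}).

The change at $m=4$ has a geometric counterpart. For a function $\delta\colon\{0,\dots,d\}^4\to\Z$, let $\mathcal R(\delta)\subseteq(\Fl_d)^4$ be the scheme over $\Z$ of quadruples of flags with grid $\delta$.

\begin{theorem}\label{thm:universal}
Let $X$ be an affine scheme of finite type over $\Z$. Then there exist $d$, a function $\delta\colon\{0,\dots,d\}^4\to\Z$, and a smooth surjective morphism $\mathcal R(\delta)\to X$ that is surjective on $\K$-points for every infinite field $\K$.
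\end{theorem}

Thus $\delta$ is a grid over $\K$ exactly when $X$ has a $\K$-point, and the schemes $\mathcal R(\delta)$ satisfy Murphy's law in the sense of Vakil \cite{Vakil}. If the number of flags may grow with $X$, such statements follow from Mn\"ev's universality theorem \cite{Mnev} by giving each point of a plane configuration its own flag (compare \cite{BV}). Our contribution is that four flags suffice. This is optimal, since the grids of triples do not depend on the field. The same construction gives the following.

\begin{corollary}\label{cor:decide}
Consider functions $\delta\colon\{0,\dots,d\}^4\to\Z$, with $d$ part of the input.
\begin{enumerate}[(i)]
\item Deciding whether $\delta$ is the grid of four flags in $\R^d$ is complete for $\exists\R$, the existential theory of the reals.
\item No algorithm decides whether there is some $k\ge1$ for which $k\delta$ is the grid of four chains of subspaces of $\R^{kd}$.
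\end{enumerate}
\end{corollary}

In particular, the grids of four flags have no characterization by efficiently checkable certificates unless $\mathrm{NP}=\exists\R$. For generating sets, the difficulty begins one flag earlier.

\begin{theorem}\label{thm:hard}
Given integer bases for three flags $U^\bullet,V^\bullet,W^\bullet$ in $\R^d$ and an integer $\kappa$, it is NP-complete to decide whether $\mu(U^\bullet,V^\bullet,W^\bullet)\le\kappa$.
\end{theorem}

The proof of \cref{thm:count} is valid over every infinite field, and its first two cases hold over every field.

\subsection{Organization of the paper}
\Cref{sec:two} recalls what we need about pairs of flags. We count the grids of triples in \cref{sec:three} and prove \cref{thm:hard} in \cref{sec:hard}. \Cref{sec:four} contains the universality construction, and \cref{sec:many} completes the proof of \cref{thm:count}. Some consequences and problems are collected in \cref{sec:concluding}.

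\subsection{Notation and terminology}
Flags are always complete, and we speak of \emph{chains} otherwise. As in \cite{GKL}, the $i$-dimensional subspace $U^i$ is the $i$-th \emph{layer} of $U^\bullet$, a vector of $U^i\setminus U^{i-1}$ is \emph{new} for that layer, and a \emph{generating set} contains a new vector for every nonzero layer of every flag under consideration.

We write $[d]:=\{1,\dots,d\}$. In $\Sym_d$, the adjacent transpositions are $s_1,\dots,s_{d-1}$, the length of $w$ is $\ell(w)$, and the longest element $w_0$ has length $L:=\binom d2$. We set $[i]_q:=1+q+\dots+q^{i-1}$ and $[d]_q!:=[1]_q\cdots[d]_q=\sum_wq^{\ell(w)}$.

\section{Two flags}\label{sec:two}

We use the Bruhat decomposition in the following form; see \cite[Theorem 2.1]{GKL}.

\begin{theorem}\label{thm:bruhat}
For any flags $U^\bullet,V^\bullet$ there is a unique $w=w(U^\bullet,V^\bullet)\in\Sym_d$ for which some basis $e_1,\dots,e_d$ has each $e_t$ new for both $V^t$ and $U^{w(t)}$.
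\end{theorem}

It follows that $\dim(U^i\cap V^j)=\#\{t\le j:w(t)\le i\}$. So the grid and the permutation determine each other, and $\nu(2,d)=d!$.

Two flags are \emph{$t$-adjacent} if they differ in the $t$-th layer and nowhere else. The next lemma is standard.

\begin{lemma}\label{lem:step}
Let $w=w(U^\bullet,V^\bullet)$, and let $F^\bullet$ range over the flags $t$-adjacent to $V^\bullet$. If $\ell(ws_t)>\ell(w)$, then $w(U^\bullet,F^\bullet)=ws_t$ for every $F^\bullet$. Otherwise exactly one $F^\bullet$ gives $ws_t$, and the others, of which there is at least one, give $w$.
\end{lemma}

\begin{proof}
Choosing the $t$-th layer means choosing a line in the plane $V^{t+1}/V^{t-1}$. The image of $U^i\cap V^{t+1}$ in this plane grows at two indices $p<q$, and $\{p,q\}=\{w(t),w(t+1)\}$. The $t$-th value of the permutation is $p$ for the line that is the image of $U^p\cap V^{t+1}$, and it is $q$ for all other lines. Now use that $\ell(ws_t)>\ell(w)$ if and only if $w(t)<w(t+1)$.
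\end{proof}

\section{Three flags}\label{sec:three}

In this section we prove the case $m=3$ of \cref{thm:count}. We first write $\nu(3,d)$ as a trace in a Hecke algebra, and then show that one character dominates the trace.

\subsection{From grids to galleries}
Let $\mathcal H$ be the real Iwahori--Hecke algebra with basis $T_w$, $w\in\Sym_d$, and multiplication
\begin{equation}\label{eq:hecke}
T_wT_{s}=\begin{cases}T_{ws}&\text{if $\ell(ws)>\ell(w)$},\\T_{ws}+T_w&\text{if $\ell(ws)<\ell(w)$}\end{cases}
\end{equation}
for adjacent transpositions $s$. We abbreviate $T_{s_i}$ to $T_i$, so that $T_i^2=T_i+1$. The geometry behind the next proposition is that of Deodhar \cite{Deo} and of \cite{SSV}.

\begin{proposition}\label{prop:gallery}
The number of grids of triples with $w(U^\bullet,V^\bullet)=u$, $w(V^\bullet,W^\bullet)=v$, and $w(U^\bullet,W^\bullet)=w$ is the coefficient of $T_w$ in $T_uT_v$.
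\end{proposition}

\begin{proof}
Choose a basis with each $e_k$ new for $W^k$ and $V^{v(k)}$. Along a lattice path from $(0,0)$ to $(d,d)$, the subspaces $V^j\cap W^k$ form a flag, with repetitions, which is given by an ordering of this basis. The path through $(0,d)$ gives $V^\bullet$, and the path through $(d,0)$ gives $W^\bullet$.

Deform the first path into the second one unit square at a time, in a fixed order. Crossing the square with top corner $(j,k)$ changes the flag only if $v(k)<j$ and $v^{-1}(j)<k$, and it then swaps the consecutive vectors $e_k$ and $e_{v^{-1}(j)}$. These squares correspond to the inversions of $v$. We therefore obtain flags
\[
V^\bullet=F_0^\bullet,\ F_1^\bullet,\ \dots,\ F_n^\bullet=W^\bullet,
\]
with $F_a^\bullet$ being $t_a$-adjacent to $F_{a-1}^\bullet$, where $s_{t_1}\cdots s_{t_n}$ is a reduced word for $v$. The layers of these flags are exactly the subspaces $V^j\cap W^k$. The word, and the indexing of the layers by pairs $(j,k)$, depend only on $v$.

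Hence, for given $v$, the grid carries the same information as the sequence of permutations $y_a:=w(U^\bullet,F_a^\bullet)$. We have $y_0=u$ and $y_n=w$, and \cref{lem:step} shows that $T_{y_a}$ is a term of $T_{y_{a-1}}T_{t_a}$. By \eqref{eq:hecke}, the number of sequences with these properties is the coefficient of $T_w$ in $T_uT_v$.

It remains to realize every such sequence. Start with a pair $U^\bullet,V^\bullet$ in position $u$, use \cref{lem:step} to choose $F_1^\bullet,\dots,F_n^\bullet$ in turn, and set $W^\bullet:=F_n^\bullet$. As the word is reduced, the same lemma gives $w(V^\bullet,F_a^\bullet)=s_{t_1}\cdots s_{t_a}$. Its uniqueness statement then shows that $V^\bullet$ and $F_a^\bullet$ determine $F_{a-1}^\bullet$. So the chosen flags are the ones attached above to $V^\bullet,W^\bullet$.
\end{proof}

Let $\tau\colon\mathcal H\to\R$ extract the coefficient of the identity. Then $\tau(T_uT_v)$ is $1$ if $uv=1$ and is $0$ otherwise. Summing \cref{prop:gallery} over $u,v,w$ gives
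\begin{equation}\label{eq:trace}
\nu(3,d)=\tau(S^3),\qquad\text{where}\quad S:=\sum_{w\in\Sym_d}T_w.
\end{equation}
For $d=1,2,3$ the values are $1,5,70$.

\subsection{Enter the golden ratio}
The elements $\varphi T_i$ satisfy the usual Hecke relations with parameter $q:=\varphi^2$. We need the following standard facts \cite{GP}. Diaconis and Ram \cite{DR} used them in a similar way to bound mixing times.

The irreducible representations of $\mathcal H$ are indexed by the partitions $\lambda$ of $d$, and in each of them the $T_i$ may be taken to be symmetric matrices. Write $\chi_\lambda$ for the character, $f_\lambda$ for the dimension, and $\|\cdot\|_\lambda$ for the operator norm. Put $a(\lambda):=L-\sum_i\binom{\lambda_i}2$.
\begin{enumerate}[(H1)]
\item The partition $(d)$ gives the representation $T_i\mapsto\varphi$. If $\lambda_1=d-k$, then $\lambda$ occurs in the module $M_k$ induced from the representation $T_i\mapsto\varphi$ of the subalgebra generated by $T_1,\dots,T_{d-k-1}$.
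\item We have $\tau=\sum_\lambda\omega_\lambda\chi_\lambda$ with $\omega_\lambda=D_\lambda(q)/[d]_q!$. Here $D_\lambda$ is a polynomial of degree $a(\lambda)$ whose coefficients are nonnegative integers with sum $f_\lambda$.
\item The element $T_{w_0}^2$ acts in $\lambda$ as the scalar $q^c$, where $c=\sum_i\binom{\lambda_i}2-\sum_j\binom{\lambda'_j}2$ and $\lambda'$ is the conjugate partition.
\end{enumerate}
Note that if $\lambda_1=d-k$, then
\begin{equation}\label{eq:a}
a(\lambda)=\tfrac12\Big(d^2-\sum_i\lambda_i^2\Big)\ge\tfrac12kd.
\end{equation}
The contribution of $\lambda=(d)$ to \eqref{eq:trace} is
\begin{equation}\label{eq:main}
\Theta_d:=\frac{([d]_\varphi!)^3}{[d]_{q}!}=\prod_{i=1}^d\frac{\varphi^4(\varphi^i-1)^2}{\varphi^i+1}=(C+o(1))\,\varphi^{d(d+9)/2}.
\end{equation}
The following estimate controls the partitions close to $(d)$.

\begin{lemma}\label{lem:key}
If $\lambda_1=d-k$ with $k\ge1$, then $\|S\|_\lambda\le\varphi^{-a(\lambda)}\,d^{5k^2}\,[d]_\varphi!$.
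\end{lemma}

\subsection{Proof of the key estimate}

\begin{proof}[Proof of \cref{lem:key}]
If $wx=w_0$, then $T_w=T_{w_0}T_x^{-1}$. Hence $S=T_{w_0}S'$, where $S':=\sum_xT_x^{-1}$. Since $T_{w_0}$ is symmetric, (H3) gives $\|T_{w_0}\|_\lambda\le\varphi^{L-a(\lambda)}$. Also $[d]_\varphi!=\varphi^L[d]_{1/\varphi}!$. By (H1), it therefore suffices to show that $S'$ has norm at most $d^{5k^2}[d]_{1/\varphi}!$ on $M_k$.

The module $M_k$ has an orthonormal basis consisting of the words of length $d$ in which each of $1,\dots,k$ appears once and all other letters are $0$. If $\alpha,\beta$ are the letters in places $i,i+1$, then $T_i^{-1}=T_i-1$ acts on those places by
\begin{equation}\label{eq:action}
\alpha\beta\longmapsto\begin{cases}
\varphi^{-1}\,\beta\alpha&\text{if $\alpha=\beta$},\\
\beta\alpha&\text{if $\alpha>\beta$},\\
\beta\alpha-\alpha\beta&\text{if $\alpha<\beta$}.
\end{cases}
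\end{equation}
The matrix of $S'$ is symmetric, so its norm is at most its largest absolute column sum. We fix a word and bound the \emph{mass} of its image, meaning the sum of the absolute values of the coefficients.

The usual coset factorization of $\Sym_d$ gives
\[
S'=R_dR_{d-1}\cdots R_1,\qquad R_n:=\sum_{g=0}^{n-1}T_{n-g}^{-1}\cdots T_{n-2}^{-1}T_{n-1}^{-1},
\]
where the term $g=0$ is $1$. Call the application of $R_n$ \emph{stage $n$}. When this stage begins, place $n$ still holds its original letter. During the stage, an active position travels $g$ steps to the left from place $n$.

Suppose first that the letter in place $n$ is nonzero. There are at most $d$ choices of $g$. Encounters with other nonzero letters produce at most $2^k$ branches. An encounter with a zero can leave the word unchanged, but the active letter is then $0$ and no further branching occurs. This gives a factor of at most $d$. All coefficients in \eqref{eq:action} are at most $1$ in absolute value, so the stage multiplies the mass by at most $2^kd^2$.

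Now consider a maximal run of stages whose letters are $0$, applied to a single word. Each of these zeros moves left without branching, and it picks up a factor $\varphi^{-1}$ for each zero that it passes. Regard the zeros as distinguishable, so that the choices of $g$ throughout the run are determined by the final arrangement. The $b$-th zero of the word passes some number $z_b\in\{0,\dots,b-1\}$ of zeros. These numbers determine the final relative order of the zeros, and there are then at most $d^k$ ways to place the nonzero letters, whose relative order is unchanged. So the run multiplies the mass by at most $d^k\prod_b[b]_{1/\varphi}$, where $b$ ranges over the zeros of the run.

There are $k$ stages of the first kind and at most $k+1$ runs. The final mass is thus at most
\[
(2^kd^2)^k\,d^{k(k+1)}\,[d-k]_{1/\varphi}!\le d^{5k^2}[d]_{1/\varphi}!.\qedhere
\]
\end{proof}

\subsection{Conclusion}

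\begin{proof}[Proof of \cref{thm:count} for $m=3$]
By \eqref{eq:trace}, \eqref{eq:main}, and (H2), we must show that the terms $\omega_\lambda\chi_\lambda(S^3)$ with $\lambda\ne(d)$ sum to $o(\Theta_d)$. Write $k=d-\lambda_1$.

For $1\le k\le\sqrt d$, we combine $D_\lambda(q)\le f_\lambda\varphi^{2a(\lambda)}$ with \cref{lem:key} and \eqref{eq:a} to get
\[
\frac{\omega_\lambda|\chi_\lambda(S^3)|}{\Theta_d}\le D_\lambda(q)\,f_\lambda\left(\frac{\|S\|_\lambda}{[d]_\varphi!}\right)^3\le f_\lambda^2\,d^{15k^2}\varphi^{-kd/2}.
\]
By (H1), the numbers $f_\lambda$ with a given $k$ sum to at most $\dim M_k\le d^k$. So these terms contribute at most
\[
\Theta_d\sum_{1\le k\le\sqrt d}\big(d^{2+15\sqrt d}\varphi^{-d/2}\big)^k=o(\Theta_d).
\]

For $k>\sqrt d$, we use that $S$ is symmetric and that $\sum_\lambda\omega_\lambda\chi_\lambda(S^2)=\tau(S^2)=d!$. Each term of this sum is nonnegative. Since $D_\lambda(q)\ge q^{a(\lambda)}$ and $[d]_q!\le\varphi^dq^L$, it follows that
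\[
\|S\|_\lambda^2\le d!/\omega_\lambda\le d!\,\varphi^d\,q^{L-a(\lambda)}.
\]
We also have $|\chi_\lambda(S^3)|\le\|S\|_\lambda\,\chi_\lambda(S^2)$. By \eqref{eq:a}, the remaining terms contribute at most
\[
(d!)^{3/2}\,\varphi^{d/2}\,\varphi^{L-d^{3/2}/2}=o(\Theta_d).\qedhere
\]
\end{proof}

\section{Generating three flags}\label{sec:hard}

We now prove \cref{thm:hard}. A triple of layers has a common new vector if and only if lowering any one of its indices decreases the grid, because a real vector space is not a finite union of proper subspaces. A list of $\kappa$ such triples covering all nonzero layers is thus an efficiently checkable certificate, and the problem is in NP.

For hardness we use \emph{distinct numerical matching with target sums}. The input consists of sets $A,B,Z$, each containing $n$ distinct positive integers, with $\sum A+\sum B=\sum Z$. The question is whether $A$ can be matched with $B$ so that the sums of the pairs form $Z$. Hulett, Will, and Woeginger \cite{HWW} proved that this is NP-hard even when the numbers are written in unary.

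Let $M$ be the largest number in the input. Translate $A,B,Z$ by $2M,6M,8M$, respectively, and put $D:=10M$. The three sets are now disjoint subsets of $[D-1]$, and two elements of $A\cup B$ with sum in $Z$ must lie in different sets. For $e\in[D]$, define
\[
h(e):=2-\mathbf 1_{A\cup B}(e)+\mathbf 1_Z(e).
\]
Then $h\ge1$, $h(D)=2$, $\sum_eh(e)=2D-n$, and $\sum_ee\,h(e)=D(D+1)$.

\subsection{The construction}
Let $P$ be the space of polynomials in $t$ of degree at most $D$. The \emph{depths} of a nonzero $f\in P$ are its order at $0$, its order at $1$, and $D-\deg f$. They define three flags in $P$, whose layers we label by the depths $D,\dots,0$ from bottom to top. The three depths of $f$ sum to at most $D$, and every triple with sum $D$ is attained by some $t^a(t-1)^b$.

For each $e\in[D-1]$, take $h(e)-1$ planes labeled $e$. List all of them as $\Pi_1,\dots,\Pi_p$ in weakly increasing order of label, and choose three distinct lines $u_i,v_i,w_i$ in each $\Pi_i$. We build flags in $P\oplus\Pi_1\oplus\dots\oplus\Pi_p$ by adding subspaces one after another.
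\begin{itemize}
\item For $U^\bullet$, add the layers of the first flag of $P$. Immediately after the layer of depth $D-e$, add $u_i$ and then $\Pi_i$ for each plane labeled $e$, in order.
\item For $V^\bullet$, add $v_1,\Pi_1,\dots,v_p,\Pi_p$, and then the layers of the second flag of $P$.
\item For $W^\bullet$, do the same with the lines $w_i$ and the third flag of $P$.
\end{itemize}
These flags can be written down in polynomial time. Set $\kappa:=2D-n+1+2p$.

\subsection{Weighing the layers}
Give weight $c$ to each layer of depth $c$. Give weight $D-e$ to the layer that adds $u_i$, where $e$ is the label of $\Pi_i$. Give weight $D$ to the layers that add $v_i$ or $w_i$, and weight $0$ to the remaining layers. For $e\in[D-1]$, exactly $h(e)$ layers of $U^\bullet$ have weight $D-e$. The total weight is therefore
\[
D+\sum_eh(e)(D-e)+D(D+1)+2pD=\kappa D.
\]

The weight of a nonzero vector is the total weight of the three layers for which it is new. We claim that it is at most $D$. If the vector has a nonzero component $f\in P$, then each of the three layers weighs at most the corresponding depth of $f$. Otherwise, all three layers come from the last plane in which the vector has a nonzero component, and this component lies on at most one of the three lines. This proves the claim.

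\begin{proof}[Proof of \cref{thm:hard}]
We show that $\mu\le\kappa$ if and only if the matching problem has a solution.

Suppose that a generating set has at most $\kappa$ vectors. Then every vector has weight exactly $D$, and every layer of positive weight has exactly one new vector. A vector of weight $D$ with no component in $P$ owes all of its weight to some $v_i$ or $w_i$; discard these vectors. To each remaining vector attach its depths $(b,c)$ in $V^\bullet$ and $W^\bullet$. Its layer in $U^\bullet$ has weight $D-b-c$, so for each $e\in[D-1]$ exactly $h(e)$ vectors have $b+c=e$. Every element of $[D]$ occurs once as $b$ and once as $c$. Comparing totals, we see that exactly $h(D)$ vectors have $b+c=D$.

We have thus divided two copies of $[D]$ into $2D-n$ singletons and pairs, with $h(e)$ parts of sum $e$. Exactly $n$ parts are pairs. Canceling the singletons gives
\[
\sum_{\text{pairs }(b,c)}\big(\mathbf 1_{\{b\}}+\mathbf 1_{\{c\}}-\mathbf 1_{\{b+c\}}\big)=2-h=\mathbf 1_{A\cup B}-\mathbf 1_Z.
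\]
The positive part of the right-hand side has total $2n$, so there is no cancellation on the left. Hence the entries of the pairs form $A\cup B$ and their sums form $Z$. This is a solution.

Conversely, take the pairs $(b,c)\in A\times B$ of a solution, together with $(b,0)$ for $b\in[D]\setminus A$ and $(0,c)$ for $c\in[D]\setminus B$. Exactly $h(e)$ of these have sum $e$. For each one take the polynomial with depths $(D-b-c,b,c)$. Among the $h(e)$ polynomials with $b+c=e<D$, leave one unchanged, and match the others with the planes $\Pi_i$ labeled $e$. Add a nonzero vector of $u_i$ to the polynomial matched with $\Pi_i$. These $2D-n$ vectors, together with $t^D$ and one nonzero vector from each $v_i$ and each $w_i$, form a generating set of size $\kappa$.
\end{proof}

\section{Four flags}\label{sec:four}

Our construction is a form of Gale duality. Two flags single out the intervals of one sequence of vectors, and the other two single out the intervals of a second sequence. The grid then records how the two kinds of intervals meet.

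We first specify the scheme structure on $\mathcal R(\delta)$. For each $x$ we require that the map $\mathcal O^d\to\bigoplus_p\mathcal O^d/U_p^{x_p}$ have constant rank $d-\delta(x)$. Throughout, a map of vector bundles has \emph{constant rank} $r$ if its minors of size $r+1$ vanish and its minors of size $r$ generate the unit ideal.

\subsection{Two sequences}
Fix integers $s,t\ge r\ge1$ and put $d:=s+t-r$. Take symbols $a_1,\dots,a_s$ and $b_1,\dots,b_t$, and order them in four ways:
\begin{align*}
&(1)\ \ b_1,\dots,b_t,a_1,\dots,a_s; &&(2)\ \ b_t,\dots,b_1,a_s,\dots,a_1;\\
&(3)\ \ a_1,\dots,a_s,b_1,\dots,b_t; &&(4)\ \ a_s,\dots,a_1,b_t,\dots,b_1.
\end{align*}
A \emph{window} is the union of an interval of $a$'s and an interval of $b$'s, either of which may be empty. For $x\in\{0,\dots,d\}^4$, let $\Gamma(x)$ consist of the symbols that are among the first $r+x_p$ in order $(p)$ for every $p$. This set is a window. Every window is $\Gamma(x)$ for some \emph{high} $x$, meaning that $x_1,x_2\ge t-r$ and $x_3,x_4\ge s-r$.

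Let $\rho$ be an integer-valued function on windows with $\rho(\varnothing)=0$. Assume that $\rho$ equals $r$ on each window containing the first $r$ or the last $r$ symbols of either sequence. Define
\[
\delta_\rho(x):=|\Gamma(x)|-\rho(\Gamma(x)).
\]
A \emph{$k$-model} of $\rho$ consists of a $k$-dimensional space $L_\gamma$ for each symbol $\gamma$, a $kr$-dimensional space $Q$, and a linear map $\pi\colon\bigoplus_\gamma L_\gamma\to Q$. We require that $\pi$ have rank $k\rho(I)$ on $L_I:=\bigoplus_{\gamma\in I}L_\gamma$ for each window $I$.

Given a $k$-model, let $E:=\ker\pi$, and let $U_p^i$ be the intersection of $E$ with the sum of the first $r+i$ spaces $L_\gamma$ in order $(p)$. Then $\dim E=kd$ and $\dim U_p^i=ki$. Moreover $\bigcap_pU_p^{x_p}=E\cap L_{\Gamma(x)}$, so these four chains have grid $k\delta_\rho$. The essential point is that the model can be recovered from the chains.

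\begin{lemma}\label{lem:gale}
Any four chains with grid $k\delta_\rho$ in a $kd$-dimensional space $E$ arise from a $k$-model of $\rho$, which is unique up to unique isomorphism. The same holds for vector bundles over any base scheme.
\end{lemma}

\begin{proof}
For $0\le i,j\le s$, we have
\[
\delta_\rho(t-r+i,\ t-r+j,\ d,\ d)=t-r+\max(0,i+j-s).
\]
So $U_1^{t-r}$ and $U_2^{t-r}$ are the same subspace $E'$, and the first two chains induce opposite chains in $E/E'$. Hence there is a unique decomposition $E/E'=\bigoplus_iL_{a_i}$ whose initial and final partial sums are these two chains. In the same way, the last two chains give a subspace $E''$ and a decomposition $E/E''=\bigoplus_jL_{b_j}$.

Since $\Gamma(t-r,t-r,s-r,s-r)=\varnothing$, we have $E'\cap E''=0$. Thus $E$ embeds in $\bigoplus_\gamma L_\gamma$, and we let $Q$ be the quotient. For high $x$ we have $\bigcap_pU_p^{x_p}=E\cap L_{\Gamma(x)}$ by construction, so the grid supplies the required rank on every window.

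It remains to recover the low layers. For $i<t-r$, the function $\delta_\rho$ equals $i$ at both $(i,d,s+i,d)$ and $(t-r,d,s+i,d)$. This forces $U_1^i=E'\cap U_3^{s+i}$, which is the layer given by the model. The other three chains are treated symmetrically. Any model of the given chains must have $\bigoplus_iL_{a_i}=E/E'$ and $\bigoplus_jL_{b_j}=E/E''$ with these decompositions, so uniqueness follows.

All of these steps apply to subbundles and maps of constant rank. To compare the rank conditions over a base, note that $E/U_p^i$ is the sum of the $L_\gamma$ after the first $r+i$ in order $(p)$. The cokernel of $E\to\bigoplus_pE/U_p^{x_p}$ is therefore the direct sum of $Q/\pi(L_{\Gamma(x)})$ and a vector bundle.
\end{proof}

\subsection{Encoding a matroid}
Let $M$ be a loopless matroid of rank $r\ge1$. A \emph{$k$-representation} of $M$ assigns a subspace $Q_e$ of a $kr$-dimensional space to each element $e$, in such a way that $Q_J:=\sum_{e\in J}Q_e$ has dimension $k\rk J$ for every set $J$.

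We form two sequences of symbols. The first has one symbol for each element of $M$. The second has a \emph{block} of $\rk F$ consecutive symbols for each nonempty proper flat $F$. In both sequences we insert a \emph{buffer} of $r$ further symbols at each end and between consecutive elements or blocks. For a window $I$, put $\eta(I):=1$ if $I$ contains an element $e$ and the whole block of a flat containing $e$, and put $\eta(I):=0$ otherwise. Define
\[
\rho_M(I):=\min\big(r,\ |I|-\eta(I)\big),\qquad\delta_M:=\delta_{\rho_M}.
\]

\begin{lemma}\label{lem:matroid}
Over an infinite field, $\rho_M$ has a $k$-model if and only if $M$ has a $k$-representation.
\end{lemma}

\begin{proof}
Given a model, let $Q_e$ be the image of the symbol $e$, and let $B_F$ be the image of the block of $F$. Then $\dim Q_e=k$ and $\dim B_F=k\rk F$. The window formed by $e$ and the block of $F$ shows that $Q_e\subseteq B_F$ if $e\in F$, and that $Q_e\cap B_F=0$ otherwise. By induction on size, the sum of the $Q_e$ over an independent set is direct. If $J$ does not span $M$, then $Q_J$ lies in $B_F$ for the closure $F$ of $J$. Hence $\dim Q_J=k\rk J$ for all nonempty $J$.

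Conversely, given a representation, map $L_e$ isomorphically onto $Q_e$. Map the symbols in the block of $F$ generically into $Q_F$, and map the buffer symbols generically into the whole space. A window containing a full buffer has rank $kr$. Any other window $I$ contains at most one element $e$ and meets the block of at most one flat $F$. The images of these symbols are independent unless $e\in F$ and the whole block is present, in which case the rank drops by $k$. Each buffer symbol then raises the rank by $k$ until it reaches $kr$. So $I$ has rank $k\rho_M(I)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of \cref{thm:universal}]
We use Lafforgue's form of Mn\"ev's theorem \cite[Th\'eor\`eme I.14]{Laf}. It provides a matroid $M$ of rank $3$ whose scheme $\mathcal C$ of realizations by points in the projective plane, modulo the free action of $\mathrm{PGL}_3$, is isomorphic to an open subscheme of some $X\times\mathbb A^N$ that surjects onto $X$. Take $\delta:=\delta_M$.

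Let $\mathcal V$ be the scheme of realizations of $M$ by vectors in $\mathbb A^3$. Let $\mathcal Y$ be the scheme of $3\times(s+t)$ matrices that are $1$-models of $\rho_M$, and let $\mathcal Z\to\mathcal Y$ parametrize bases of the kernel. The first half of the proof of \cref{lem:matroid} applies to subbundles and gives a morphism $\mathcal Y\to\mathcal V$.

Over $\mathcal V$, the choices of block vectors in the subbundles $Q_F$ and of arbitrary buffer vectors form a vector bundle. On this bundle all the upper bounds on ranks imposed by $\rho_M$ hold identically, so $\mathcal Y$ is an open subscheme of it. By the second half of the same proof, $\mathcal Y$ meets every fiber. Consequently each arrow in
\[
\mathcal Z\longrightarrow\mathcal Y\longrightarrow\mathcal V\longrightarrow\mathcal C\longrightarrow X
\]
is smooth, surjective, and surjective on points over infinite fields.

By \cref{lem:gale}, the morphism $\mathcal Z\to\mathcal R(\delta)$ is a torsor under $\GL_3\times\mathbb G_m^{s+t}$, which changes the bases of $Q$ and of the lines $L_\gamma$. The composite $\mathcal Z\to X$ is invariant under this group, so it descends to $\mathcal R(\delta)$. Smoothness and both kinds of surjectivity pass to the descended morphism.
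\end{proof}

\begin{proof}[Proof of \cref{cor:decide}]
By \cref{lem:gale,lem:matroid}, the function $k\delta_M$ is a grid over $\R$ if and only if $M$ has a $k$-representation over $\R$.

For matroids of rank $3$, we can compute $\delta_M$ in polynomial time, and real representability is $\exists\R$-hard \cite{KMM}. Conversely, prescribed matrix ranks can be expressed by existential formulas of polynomial size. This proves (i).

K\"uhne and Yashfe \cite{KY} proved that, over any fixed field, it is undecidable whether a given matroid has a $k$-representation for some $k$. This proves (ii).
\end{proof}

\section{Counting grids of many flags}\label{sec:many}

We now treat the case $m\ge4$ of \cref{thm:count}.

\subsection{The upper bound}
We follow the method that Nelson \cite{Nelson} used to count representable matroids. R\'onyai, Babai, and Ganapathy \cite{RBG} showed that $M$ polynomials of degree at most $D$ in $n$ variables, over any field, have at most $\binom{MD+n}n\le(MD+1)^n$ zero patterns.

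Describe each flag by $d$ linear forms whose initial segments cut out its layers. This uses $n=md^2$ variables, and $\delta(x)=d-\rk N_x$ for a matrix $N_x$ of these variables. For $r\in[d]$, let $G$ and $H$ be matrices of new indeterminates such that $GN_xH$ is $r\times r$. Regard $\det(GN_xH)$ as a polynomial in the original variables over the field $\R(G,H)$. It vanishes at a real point exactly when $\rk N_x<r$. So the grid is determined by the zero pattern of at most $d(d+1)^m$ polynomials of degree at most $d$, and $\nu(m,d)\le d^{O(d^2)}$.

\subsection{The lower bound}
Repeating a flag shows that it suffices to take $m=4$. Consider column vectors $u_i,v_j,w_k\in\R^d$, for $i,j,k\in[d]$. When $l:=i+j+k\le d$, let $\Delta(i,j,k)$ be the determinant formed by the first $l$ rows of
\[
(v_1,\dots,v_j,\ w_1,\dots,w_k,\ u_1,\dots,u_i),
\]
with $\Delta(0,0,0)=1$.

Suppose that each of the three families is a basis. In the space of row vectors, let $U^{d-i}$ be the annihilator of $u_1,\dots,u_i$, and define $V^\bullet,W^\bullet$ similarly. Let $X^l$ be the span of the first $l$ standard vectors. Then
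\[
U^{d-i}\cap V^{d-j}\cap W^{d-k}\cap X^l\ne0\quad\Longleftrightarrow\quad\Delta(i,j,k)=0,
\]
so the grid determines which of the determinants vanish.

Call a pair $(l,i)$ \emph{special} if $1\le i<l\le d$, the index $i$ is divisible by $3$, and $l$ is even.

\begin{lemma}\label{lem:zeros}
Choose any $j(l,i)\in[l-i]$ for each special pair. Then there are vectors for which $\Delta(i,j,k)=0$ exactly when $(l,i)$ is special and $j=j(l,i)$, where $l=i+j+k$.
\end{lemma}

The determinants $\Delta(d,0,0)$, $\Delta(0,d,0)$, $\Delta(0,0,d)$ are then nonzero, so the three families are bases. There are $d^2/48-O(d)$ special pairs with $i\le d/4$ and $l>d/2$. The lemma therefore gives
\[
\nu(4,d)\ge(d/4)^{d^2/48-O(d)},
\]
and its proof will complete the proof of \cref{thm:count}.

\begin{proof}[Proof of \cref{lem:zeros}]
Write $z_{l,i}$ for the $l$-th entry of $u_i$. Take the $z_{l,i}$ with $(l,i)$ not special, and all entries of the $v_j$ and $w_k$, to be independent indeterminates. The cofactor of $z_{l,i}$ in $\Delta(i,j,k)$ is $\Delta(i-1,j,k)$. Working through $u_1,u_2,\dots$ in order, and down each column, define each special entry so that the prescribed determinant vanishes. The special entry $z_{l,i}$ then involves no indeterminate from a row below $l$ or from a column after $u_i$.

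We prove by induction on $i$ that this definition makes sense and that no other determinant vanishes. The case $i=0$ is clear.

Suppose that $3\nmid i$. The entries of $u_i$ are new indeterminates, so it suffices to find a nonzero cofactor in the last column. The cofactor $\Delta(i-1,j,k)$ works unless $(l-1,i-1)$ is special. In that case $z_{l,i-1}$ is an indeterminate, and it appears in the cofactor of $z_{l-1,i}$ with coefficient $\pm\Delta(i-2,j,k)\ne0$.

Suppose that $3\mid i$. All determinants with first index $i-1$ or $i-2$ are nonzero. Hence the special entries of $u_i$ are well defined, and $\Delta(i,j,k)\ne0$ whenever $(l,i)$ is not special.

Finally, fix a special pair $(l,i)$. For $0\le j\le l-i$, let $\zeta_j$ be the value of $z_{l,i}$ that would make $\Delta(i,j,l-i-j)$ vanish. We must show that these values are distinct. The entries $z_{l-1,i}$ and $z_{l,i-1}$ are indeterminates, and neither occurs in another entry used to compute $\zeta_j$. The coefficient of their product in $\zeta_j$ is $1/\theta_j$, where
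\[
\theta_j:=\frac{\Delta(i-1,j,l-i-j)}{\Delta(i-2,j,l-i-j)}.
\]
Let $j<j'$, and let $y$ be the entry of $v_{j'}$ in row $l-1$. This row is odd, so it contains no special entries, and $\theta_j$ does not involve $y$. On the other hand, $y$ is absent from the denominator of $\theta_{j'}$ and appears in its numerator with coefficient $\pm\Delta(i-1,j'-1,l-i-j')\ne0$. Thus $\theta_j\ne\theta_{j'}$, and so $\zeta_j\ne\zeta_{j'}$. This completes the induction.

Now specialize the indeterminates to real numbers, keeping all denominators and all nonzero determinants nonzero.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{Most permutation arrays are not grids}\label{sec:arrays}
In the formulation of Amini and Gierczak \cite{AG}, a permutation array is a nonnegative supermodular function on $\{0,\dots,d\}^m$ with two properties. It increases by $0$ or $1$ at each unit step, and it equals $x_p$ when all coordinates other than $x_p$ equal $d$. Generic flags give the array $\max(0,\sum_px_p-(m-1)d)$.

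We imitate Knuth's construction of many matroids \cite{Knuth}. Consider the points with $\sum_px_p=(m-1)d$, with $0<x_p<d$ for all $p$, and with $x_1,\dots,x_{m-1}$ even. No two of them are opposite corners of a unit square, so raising the value from $0$ to $1$ on any subset of them gives another permutation array. There are thus at least $2^{\Omega(d^{m-1})}$ arrays. By \cref{thm:count}, for fixed $m\ge4$ the proportion that are grids is at most $2^{-\Omega(d^{m-1})}$.

\subsection{The constant in the exponent}
Our two bounds for $m\ge4$ differ by a constant factor in the exponent. The space of $m$-tuples of flags modulo $\GL_d$ has dimension about $(m-2)d^2/2$, and transversality is expressed by the nonvanishing of about $d^{m-1}$ determinants. Spending each parameter on one of about $d^{m-3}$ determinants suggests the following value.

\begin{problem}
For fixed $m\ge4$, is $\log\nu(m,d)$ asymptotic to $\binom{m-2}2d^2\log d$?
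\end{problem}

The logarithm depends on the field being infinite. Over a fixed finite field there are only $2^{O(d^2)}$ tuples of flags, so the number of grids is $2^{\Theta(d^2)}$ for every fixed $m\ge3$.

\subsection{Between three and four flags}
The construction of \cref{sec:four} uses many layers of each of the four flags. We do not know whether this is necessary.

\begin{question}
Does \cref{thm:universal} remain true for three flags and a single subspace?
\end{question}

\end{document}
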